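\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}_\Gamma}
\newcommand{\cU}{\mathcal{U}_\Gamma}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Error bounds without constraint qualifications for Wasserstein robust second-order stochastic dominance constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}\\
We study optimization under a second-order stochastic dominance constraint imposed throughout a Wasserstein ball of radius $\epsilon$. Mei, Liu and Chen derived convergence rates for lower and upper approximations of this problem under two constraint qualifications. We observe that no instance satisfies either one, and we prove bounds that need neither. With $K+1$ explicit thresholds, both approximate feasible sets lie between the exact feasible sets of radii $\epsilon\pm\Delta$, where $\Delta\le\diam(\Xi)/K$ and $\Xi$ is the support. The shift $\Delta$ is sharp. For all but finitely many radii, the feasible sets and optimal values then converge at rate $O(1/K)$. Both approximations have convex constraints and avoid sampling the support. Finally, we show that checking robust dominance exactly is coNP-hard, and that a running time polynomial in $\log(1/\Delta)$ is impossible unless P${}={}$NP.

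\section{Introduction}

A second-order stochastic dominance (SSD) constraint asks that every risk-averse decision maker prefer the chosen outcome to a benchmark. Dentcheva and Ruszczy\'nski \cite{DR03} brought such constraints into stochastic optimization. The constraint consists of one shortfall inequality for each real threshold, and they showed that finitely many thresholds suffice when the benchmark is discrete. Smaller linear formulations were found in \cite{Lue}.

When the distribution is known only through data, one can protect against all distributions in an ambiguity set. Wasserstein balls are a common choice, because they carry statistical guarantees and have a strong duality theory \cite{EK,GK}. Robust SSD was introduced in \cite{DR10}, and approximation schemes for moment sets were developed in \cite{GXZ}.

Two papers treat robust SSD over a Wasserstein ball, and they are the closest to ours. Peng and Delage \cite{PD} recast the problem as a multistage robust program. They obtained a tractable conservative approximation, a scenario-based lower bound and an iterative solution algorithm. Mei, Liu and Chen \cite{MLC} gave a quantitative analysis of two schemes. Their lower approximation samples $\mathcal N$ points of the support and $\mathcal M$ thresholds. Under a Slater condition, its error bound is at best of order $\mathcal N^{-1/n}+\mathcal M^{-1}$ for an $n$-dimensional support \cite[Theorem 1]{MLC}. Their upper approximation splits the threshold range into $K$ intervals and is formulated as a bilinear program. Under a nonsmooth Mangasarian--Fromovitz condition, its error is $O(1/K)$ \cite[Theorem 2]{MLC}.

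Slater's condition is known to be problematic for SSD constraints; see, for example, \cite{KO}. In the present model, both qualifications of \cite{MLC} fail on every instance (Proposition \ref{prop:cq}). They cannot simply be deleted, since the upper approximation need not converge (Section \ref{sec:example}).

We measure the discretization error in the radius of the ball. Suppose that a distribution violates dominance at a threshold between two grid points. We transport part of its mass towards higher benchmark values, so that it violates dominance at the next grid point by at least as much. The transport costs of the different intervals add up to at most the diameter of the support. This yields the following results.
\begin{itemize}
\item On every instance, both approximations are exact up to a change of radius of at most $\diam(\Xi)/K$ (Theorem \ref{thm:main}). No other constant enters, and neither the objective nor the decision set has to be convex. For a small radius $\epsilon$ and $N$ observations, a graded grid gives a shift of $O(N\epsilon\log(1/\epsilon)/K)$ (Theorem \ref{thm:small}).
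\item At all but finitely many radii, the conclusions of both theorems of \cite{MLC} hold for our approximations with no constraint qualification and without the term $\mathcal N^{-1/n}$ (Theorem \ref{thm:rate}). The upper approximation is that of \cite{MLC}, and we write it without bilinear terms (Theorem \ref{thm:conic}).
\item The shift in Theorem \ref{thm:main} is sharp (Proposition \ref{prop:sharp}). With a polyhedral norm and a linear objective, the method runs in time polynomial in $\diam(\Xi)/\Delta$ for a radius tolerance $\Delta$. Without such a tolerance, even a crude estimate of the optimal value is NP-hard (Theorem \ref{thm:hard}).
\end{itemize}
To our knowledge, these are the first convergence rates for this problem that are free of constraint qualifications, and the first hardness result for it.

Section \ref{sec:prelim} sets up the problem and the two schemes. Sections \ref{sec:lower} and \ref{sec:upper} analyze the lower and upper approximations. Section \ref{sec:limits} shows what cannot be improved, and Section \ref{sec:conclusion} lists open questions.

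\section{Preliminaries}\label{sec:prelim}

\subsection{The robust dominance constraint}

Fix a norm $\|\cdot\|$ on $\mathbb R^n$, with dual norm $\|\cdot\|_*$ and Hausdorff distance $\mathbb H$. The data are a support $\Xi$, observations $\widehat\xi_1,\dots,\widehat\xi_N\in\Xi$, a decision set $Z$, a benchmark $z_0\in Z$ and an objective $f$. The following assumption is in force throughout. It covers the setting of \cite{MLC}.

\begin{assumption}
The support is a polyhedron $\Xi=\{\xi\in\mathbb R^n: C\xi\le d\}$ with $C\in\mathbb R^{l\times n}$. The interval $\cR=z_0^T\Xi=[\cR_{\min},\cR_{\max}]$ has finite length $R$. The set $Z\subset\mathbb R^n$ is compact and $f$ is continuous.
\end{assumption}

Let $\cQ_\epsilon$ be the $1$-Wasserstein ball of radius $\epsilon$ around the empirical distribution $\widehat P_N$. Since optimal transport plans exist, $P\in\cQ_\epsilon$ if and only if there are probability measures $P_i$ on $\Xi$ with
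\begin{equation}\label{eq:ball}
P=\frac1N\sum_{i=1}^N P_i,\qquad \frac1N\sum_{i=1}^N\int\|\xi-\widehat\xi_i\|\,P_i(d\xi)\le\epsilon .
\end{equation}
We call the left side of this inequality the cost.

Write $X=z^T\xi$ and $Y=z_0^T\xi$. Suppressing the arguments $(z,\xi)$, put
\begin{equation}\label{eq:split}
\begin{gathered}
\phi_\eta=(\eta-X)_+-(\eta-Y)_+=\min\{Y,\eta\}-\min\{X,\eta\}=\max\{\ell^1_\eta,\ell^2_\eta\},\\
\ell^1_\eta=\min\{Y,\eta\}-X,\qquad \ell^2_\eta=\min\{Y,\eta\}-\eta .
\end{gathered}
\end{equation}
Both pieces are concave in $\xi$; a splitting of this kind is also used in \cite{PD}. The first piece is nondecreasing in $\eta$ and the second is nonincreasing.

The outcome $X$ dominates $Y$ in second order under $P$ when $\E_P\phi_\eta\le0$ for all $\eta\in\mathbb R$. The function $\phi_\eta$ is nondecreasing in $\eta$ below $\cR_{\min}$ and nonincreasing above $\cR_{\max}$, so only $\eta\in\cR$ matters. The problem is therefore
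\begin{equation}\label{eq:problem}
v(\epsilon)=\min_{z\in\cF(\epsilon)}f(z),\qquad
\cF(\epsilon)=\{z\in Z:\ \E_P\phi_\eta\le0\ \ \forall\eta\in\cR,\ \forall P\in\cQ_\epsilon\}.
\end{equation}
For $\epsilon<0$ the ball is empty and $\cF(\epsilon)=Z$.

For $\epsilon\ge0$, let $g(z)=\sup_{\eta\in\cR}\sup_{P\in\cQ_\epsilon}\E_P\phi_\eta$. Theorem 1 of \cite{MLC} assumes $g(\bar z)<0$ for some $\bar z$. Theorem 2 of \cite{MLC} assumes, at an optimal point $z^*$, a condition which excludes $0\in\partial g(z^*)$ whenever $g(z^*)=0$.

\begin{proposition}\label{prop:cq}
We have $g\ge0$ on $\mathbb R^n$. Every feasible $z$ satisfies $g(z)=0$ and $0\in\partial g(z)$. Hence neither qualification ever holds.
\end{proposition}
\begin{proof}
At $\eta=\cR_{\min}$ we have $\phi_\eta=(\eta-X)_+\ge0$ on $\Xi$. So $g\ge0$, and every feasible point is a global minimizer of the convex function $g$.
\end{proof}

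\subsection{Wasserstein duality and the cost of raising the benchmark}

We recall the standard duality theorem \cite{EK,GK}; see also \cite[Lemma 1]{MLC}.

\begin{lemma}\label{lem:dual}
If $\epsilon>0$ and $\Psi$ is Lipschitz on $\Xi$, then
\[
\sup_{P\in\cQ_\epsilon}\E_P\Psi=\min_{\lambda\ge0}\Big\{\lambda\epsilon+\frac1N\sum_{i=1}^N\sup_{\xi\in\Xi}\big[\Psi(\xi)-\lambda\|\xi-\widehat\xi_i\|\big]\Big\},
\]
and the minimum is attained.
\end{lemma}

For $t\in\cR$ define
\[
\Xi_t=\{\xi\in\Xi: z_0^T\xi\ge t\},\qquad c_i(t)=\dist(\widehat\xi_i,\Xi_t),\qquad c(t)=\frac1N\sum_{i=1}^Nc_i(t).
\]
Thus $c(t)$ is the least cost of moving all observations to benchmark level $t$ or higher. We have $c(\cR_{\min})=0$, and we set
\[
\bar c=c(\cR_{\max})\le\diam(\Xi).
\]
This number is finite even when $\Xi$ is unbounded. Each $c_i$ is nondecreasing. It is also convex, because $(1-s)\Xi_t+s\,\Xi_{t'}\subset\Xi_{(1-s)t+st'}$ for $s\in[0,1]$. Hoffman's error bound \cite{Hof} gives a constant $H<\infty$ with
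\begin{equation}\label{eq:hoffman}
\dist(\xi,\Xi_t)\le H\,(t-z_0^T\xi)_+\qquad(\xi\in\Xi,\ t\in\cR).
\end{equation}
In particular $c$ is $H$-Lipschitz.

\subsection{The two approximation schemes}

A grid $\Gamma$ is a sequence $\cR_{\min}=\eta_0\le\eta_1\le\dots\le\eta_K=\cR_{\max}$. For $a\le b$, the monotonicity of the two pieces in \eqref{eq:split} gives
\begin{equation}\label{eq:Phi}
\Phi_{a,b}:=\sup_{\eta\in[a,b]}\phi_\eta=\max\{\ell^1_b,\ell^2_a\}.
\end{equation}
The lower and upper approximations have the feasible sets
\begin{align*}
\cL(\epsilon)&=\{z\in Z:\ \E_P\phi_{\eta_k}\le0\ \ \forall P\in\cQ_\epsilon,\ k=0,\dots,K\},\\
\cU(\epsilon)&=\{z\in Z:\ \E_P\Phi_{\eta_{k-1},\eta_k}\le0\ \ \forall P\in\cQ_\epsilon,\ k=1,\dots,K\}.
\end{align*}
Let $v^L_\Gamma(\epsilon)$ and $v^U_\Gamma(\epsilon)$ be the minima of $f$ over them. These sets and $\cF(\epsilon)$ are compact, contain $z_0$, and shrink as $\epsilon$ grows. By definition,
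\begin{equation}\label{eq:trivial}
\cU(\epsilon)\subset\cF(\epsilon)\subset\cL(\epsilon).
\end{equation}
On the uniform grid, $\cU$ is the split-and-dual approximation of \cite{MLC}. Their lower approximation also replaces $\cQ_\epsilon$ by a sampled subset, so $\cL$ is at least as tight on the same thresholds.

\section{Lower bound approximation}\label{sec:lower}

We show that the lower approximation becomes safe once its radius is slightly increased.

\subsection{Quantitative analysis in terms of the radius}

\begin{lemma}\label{lem:lift}
Let $z\in\mathbb R^n$, let $a\le b$ lie in $\cR$, and let $P\in\cQ_\epsilon$. Then some $P'\in\cQ_{\epsilon+c(b)-c(a)}$ satisfies $\E_{P'}\phi_b\ge\E_P\Phi_{a,b}$.
\end{lemma}
\begin{proof}
Decompose $P$ as in \eqref{eq:ball}. Let $B=\{\xi\in\Xi:\ell^2_a>\ell^1_b\}$ and $q_i=P_i(B)$. If $q_i=0$, put $P_i'=P_i$. Otherwise let
\[
m_i=\frac1{q_i}\int_B\min\{Y,a\}\,dP_i\in[\cR_{\min},a].
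\]
Choose a point $\zeta_i\in\Xi_{m_i+b-a}$ nearest to $\widehat\xi_i$, and put $P_i'=P_i|_{\Xi\setminus B}+q_i\delta_{\zeta_i}$. Let $P'=\frac1N\sum_iP_i'$.

We first bound the cost. Every $\xi\in\Xi$ belongs to $\Xi_{\min\{Y,a\}}$. Jensen's inequality therefore gives
\[
\int_B\|\xi-\widehat\xi_i\|\,dP_i\ge\int_Bc_i(\min\{Y,a\})\,dP_i\ge q_ic_i(m_i).
\]
Hence the $i$th integral in \eqref{eq:ball} increases by at most
\[
q_i\big[c_i(m_i+b-a)-c_i(m_i)\big]\le c_i(b)-c_i(a).
\]
Here we used that $c_i$ is convex and nondecreasing, that $m_i\le a$, and that $q_i\le1$. Averaging over $i$ shows $P'\in\cQ_{\epsilon+c(b)-c(a)}$.

We now compare the expectations. Outside $B$ we have $\phi_b\ge\ell^1_b=\Phi_{a,b}$. Since $z_0^T\zeta_i\ge m_i+b-a$ and $m_i\le a$, the new atom satisfies
\[
q_i\,\phi_b(\zeta_i)\ge q_i\,\ell^2_b(\zeta_i)\ge q_i(m_i-a)=\int_B\ell^2_a\,dP_i=\int_B\Phi_{a,b}\,dP_i .
\]
Adding the two parts and averaging over $i$ completes the proof.
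\end{proof}

The lemma suggests measuring a grid by
\[
\Delta(\Gamma)=\max_{1\le k\le K}\big[c(\eta_k)-c(\eta_{k-1})\big].
\]

\begin{theorem}\label{thm:main}
The following statements hold on every instance.

\emph{(i)} For every grid $\Gamma$ and every $\epsilon$, with $\Delta=\Delta(\Gamma)$,
\begin{equation}\label{eq:chain}
\cF(\epsilon+\Delta)\subset\cL(\epsilon+\Delta)\subset\cU(\epsilon)\subset\cF(\epsilon)\subset\cL(\epsilon)\subset\cF(\epsilon-\Delta).
\end{equation}
Consequently,
\begin{equation}\label{eq:values}
v(\epsilon-\Delta)\le v^L_\Gamma(\epsilon)\le v(\epsilon)\le v^U_\Gamma(\epsilon)\le v^L_\Gamma(\epsilon+\Delta)\le v(\epsilon+\Delta).
\end{equation}

\emph{(ii)} The equal-cost grid, given by $\eta_0=\cR_{\min}$ and
\begin{equation}\label{eq:grid}
\eta_k=\max\{t\in\cR: c(t)\le k\bar c/K\},\qquad k=1,\dots,K,
\end{equation}
has $\Delta(\Gamma)=\bar c/K\le\diam(\Xi)/K$. The uniform grid has $\Delta(\Gamma)\le HR/K$.
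\end{theorem}
\begin{proof}
(i) Let $z\in\cL(\epsilon+\Delta)$, $P\in\cQ_\epsilon$ and $1\le k\le K$. Lemma \ref{lem:lift} gives $P'\in\cQ_{\epsilon+\Delta}$ with
\[
\E_P\Phi_{\eta_{k-1},\eta_k}\le\E_{P'}\phi_{\eta_k}\le0 .
\]
Thus $\cL(\epsilon+\Delta)\subset\cU(\epsilon)$. The same inclusion at radius $\epsilon-\Delta$ reads $\cL(\epsilon)\subset\cU(\epsilon-\Delta)$. The rest of \eqref{eq:chain} follows from \eqref{eq:trivial}.

(ii) The function $c$ is continuous and nondecreasing from $0$ to $\bar c$. So \eqref{eq:grid} gives $c(\eta_k)=k\bar c/K$ and $\eta_K=\cR_{\max}$. The last claim holds because $c$ is $H$-Lipschitz.
\end{proof}

The grid \eqref{eq:grid} does not depend on $Z$, $f$ or $\epsilon$. Each of its points is the value of the convex program
\begin{equation}\label{eq:gridprog}
\max\Big\{t:\ \xi_i\in\Xi,\ z_0^T\xi_i\ge t\ \ (1\le i\le N),\ \ \frac1N\sum_i\|\xi_i-\widehat\xi_i\|\le\frac{k\bar c}K\Big\}.
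\end{equation}
The proof never uses the linearity of $X$. Hence \eqref{eq:chain} also holds for any outcome $X(z,\xi)$ that is Lipschitz in $\xi$.

\subsection{Small radii}

Theorem \ref{thm:main} needs $K>\bar c/\epsilon$ before the shift is smaller than the radius. Yet at $\epsilon=0$ the $N$ thresholds $y_i=z_0^T\widehat\xi_i$ are already exact \cite{DR03}. Grading the grid around these points makes the dependence on $1/\epsilon$ logarithmic.

\begin{theorem}\label{thm:small}
Let $\epsilon>0$ and $R>0$. Put $\tau=\|z_0\|_*\epsilon$ and $T=2N\ln\big(1+R/(2N\tau)\big)$. For $K\ge2T$, let $\Gamma$ divide $\cR$ into $K$ intervals of equal measure with respect to $dt/\omega(t)$, where $\omega(t)=\tau+\min_i|t-y_i|$. Then, with
\[
\Delta'=\frac{4H\|z_0\|_*T}{K}\,\epsilon,
\]
we have $\cF(\epsilon+\Delta')\subset\cL(\epsilon+\Delta')\subset\cF(\epsilon)\subset\cL(\epsilon)\subset\cF(\epsilon-\Delta')$.
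\end{theorem}
\begin{proof}
Cut $\cR$ at the $y_i$ and at the midpoints between neighboring $y_i$. This gives $2N$ possibly degenerate intervals, whose lengths $r_j$ sum to $R$. By concavity of the logarithm,
\[
\int_{\cR}\frac{dt}{\omega(t)}=\sum_j\ln(1+r_j/\tau)\le T .
\]
Let $[a,b]$ be a grid interval, $h=b-a$ and $w=\min_{[a,b]}\omega$. As $\omega$ is $1$-Lipschitz, $h/(w+h)\le T/K\le\frac12$, and so $h\le2wT/K$. Every $P\in\cQ_\epsilon$ satisfies $\E_P\,\omega(Y)\le2\tau$. Markov's inequality gives $\pi:=P(a<Y<b)\le2\tau/w$. Therefore
\begin{equation}\label{eq:hpi}
Hh\pi\le\Delta'.
\end{equation}

It suffices to prove $\cL(\epsilon'+\Delta')\subset\cF(\epsilon')$ for all $\epsilon'\le\epsilon$. Suppose that $z\in\cL(\epsilon'+\Delta')$, but $\E_P\phi_\eta>0$ for some $P\in\cQ_{\epsilon'}$ and $\eta\in\cR$. Then $\eta$ is interior to a grid interval $[a,b]$. Let $A=\{X<\eta\}$ and
\[
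\chi(t)=\E_P\big[1_A\ell^1_t+1_{A^c}\ell^2_t\big]=\E_P[1_A(t-X)]-\E_P(t-Y)_+ .
\]
This function is concave, with right derivative $P(A)-P(Y\le t)$. Moreover $\chi(t)\le\E_P\phi_t$, with equality at $\eta$. Hence $\chi(a)\le0$, $\chi(b)\le0$ and $\chi(\eta)>0$. The right derivative is thus positive at $a$, and it is at least $-\pi$ on $(a,b)$. It follows that
\[
\chi(b)\ge\chi(\eta)-h\pi .
\]

Write $\chi(b)=\alpha-\beta$, where $\alpha=\E_P[1_A\ell^1_b]$ and $\beta=\E_P[1_{A^c}(b-Y)_+]$. Since $\ell^1_b\ge\ell^1_\eta$ and $\ell^2_\eta\le0$, we have $\beta\ge\alpha\ge\chi(\eta)>0$. Put $s=\min\{1,h\pi/\beta\}$. Move the fraction $s$ of the mass at each $\xi\in A^c$ to a measurably chosen nearest point of $\Xi_b$, and call the result $P'$. By \eqref{eq:hoffman} and \eqref{eq:hpi}, this costs at most $sH\beta\le\Delta'$, so $P'\in\cQ_{\epsilon'+\Delta'}$. As $\phi_b\ge0$ on $\Xi_b$,
\[
\E_{P'}\phi_b\ge\alpha-(1-s)\beta=\min\{\alpha,\ \chi(b)+h\pi\}\ge\chi(\eta)>0 .
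\]
This contradicts $z\in\cL(\epsilon'+\Delta')$.
\end{proof}

For a box support, the $\ell_1$ norm and an equally weighted benchmark, one may take $H\|z_0\|_*=1$. Then $K=\lceil4T/\delta\rceil$ gives relative accuracy $\delta\in(0,1]$ in the radius.

\section{Upper bound approximation}\label{sec:upper}

We now keep the radius fixed and bound the gap between the upper and lower approximations. By \eqref{eq:trivial}, this bounds the error of each.

\subsection{Quantitative analysis at a fixed radius}

\begin{lemma}\label{lem:graph}
The graph of $\cF$ over $[0,\infty)$ is closed. It is semialgebraic if $Z$ and the norm are semialgebraic.
\end{lemma}
\begin{proof}
Let $z_j\in\cF(\epsilon_j)$ with $(\epsilon_j,z_j)\to(\epsilon,z)$, and let $P\in\cQ_\epsilon$. There are $s_j\to0$ in $[0,1]$ such that $(1-s_j)P+s_j\widehat P_N\in\cQ_{\epsilon_j}$. Passing to the limit in the constraints for these distributions shows that $z$ satisfies the constraints for $P$.

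For the second claim, fix $z$ and $\eta$. In \eqref{eq:ball}, collapse the restrictions of $P_i$ to $\{X<\eta\}$ and to $\{X\ge\eta\}$ to their barycenters. The cost does not increase. On these two sets $\phi_\eta$ equals $\ell^1_\eta$ and $\ell^2_\eta$ respectively, so by concavity $\E_P\phi_\eta$ does not decrease. Thus in \eqref{eq:problem} it suffices to let each $P_i$ have at most two atoms. The graph is then described by a first-order formula in finitely many real variables, and the Tarski--Seidenberg theorem applies.
\end{proof}

We use two known results.
\begin{itemize}
\item[(A)] The Hardy--Littlewood inequality on the line. For a finite Borel measure $\mu$ and $t>0$, the set of $x$ with $\sup_{s>0}\mu[x-s,x+s]/(2s)>t$ has Lebesgue measure at most $2\mu(\mathbb R)/t$.
\item[(B)] Generic strict continuity, proved by Daniilidis and Pang \cite{DP} from Ioffe's Sard theorem \cite{Iof}. Suppose that $S:[0,\infty)\rightrightarrows\mathbb R^n$ has a closed semialgebraic graph and nonempty values in a fixed bounded set. Then $S$ is locally Lipschitz for $\mathbb H$ around all but finitely many points.
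\end{itemize}
Put $\Omega=f(z_0)-\min_Zf$ and $D_Z=\diam(Z)$.

\begin{theorem}\label{thm:rate}
\emph{(i)} For every $\epsilon>0$, as $\Delta(\Gamma)\to0$, we have $\mathbb H(\cL(\epsilon),\cF(\epsilon))\to0$ and $v^L_\Gamma(\epsilon)\to v(\epsilon)$. Every cluster point of minimizers over $\cL(\epsilon)$ solves \eqref{eq:problem}.

\emph{(ii)} For every grid,
\[
\int_0^\infty\big[v^U_\Gamma(\epsilon)-v^L_\Gamma(\epsilon)\big]\,d\epsilon\le\Omega\,\Delta(\Gamma).
\]
Moreover, for each $t>0$ there is a set of radii of measure at most $4\Omega/t$, outside which $v^U_\Gamma(\epsilon)-v^L_\Gamma(\epsilon)\le t\,\Delta(\Gamma)$ holds for all grids simultaneously.

\emph{(iii)} Let $Z$ and the norm be semialgebraic, as polytopes and the $\ell_1$, $\ell_2$ and $\ell_\infty$ norms are. For all but finitely many $\epsilon>0$ there is $\kappa(\epsilon)<\infty$ such that, for every grid,
\[
\mathbb H(\cU(\epsilon),\cL(\epsilon))\le\kappa(\epsilon)\,\Delta(\Gamma).
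\]

\emph{(iv)} Let $Z$ be convex and let $\epsilon\ge0$ be arbitrary. Suppose that for some $\bar z\in Z$ and $\theta>0$, the outcome $\bar z^T\xi-\theta$ dominates $Y$ under every $P\in\cQ_\epsilon$. Then
\[
\mathbb H(\cU(\epsilon),\cL(\epsilon))\le\frac{D_Z}{\theta}\max_k(\eta_k-\eta_{k-1}).
\]

\emph{(v)} Let $\delta$ be the bound in \emph{(iii)} or \emph{(iv)}, and let $f$ be $L_f$-Lipschitz. Then $v^U_\Gamma(\epsilon)-v^L_\Gamma(\epsilon)\le L_f\delta$. Suppose also that $f(z)-v(\epsilon)\ge\rho\dist(z,\mathcal S)^2$ on $\cF(\epsilon)$, where $\rho>0$ and $\mathcal S$ is the solution set of \eqref{eq:problem}. Then every minimizer of either approximation is within $\delta+\sqrt{L_f\delta/\rho}$ of $\mathcal S$.
\end{theorem}
\begin{proof}
Write $\Delta=\Delta(\Gamma)$.

(i) By Lemma \ref{lem:graph}, the compact sets $\cF(\epsilon-s)$ decrease to $\cF(\epsilon)$ as $s\downarrow0$. They therefore converge to it in Hausdorff distance. Now apply \eqref{eq:chain} and the uniform continuity of $f$ on $Z$.

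(ii) The function $v^L_\Gamma$ is nondecreasing, with values in $[\min_Zf,f(z_0)]$. By \eqref{eq:values}, the integral over $[0,M]$ is at most
\[
\int_0^M\big[v^L_\Gamma(\epsilon+\Delta)-v^L_\Gamma(\epsilon)\big]d\epsilon=\int_M^{M+\Delta}v^L_\Gamma-\int_0^\Delta v^L_\Gamma\le\Omega\Delta .
\]
Let $M\to\infty$. Next let $\mu$ be the Stieltjes measure of the nondecreasing function $v$ on $\mathbb R$. Its mass is at most $\Omega$. By \eqref{eq:values} the gap at $\epsilon$ is at most $\mu[\epsilon-\Delta,\epsilon+\Delta]$. Apply (A) with $t/2$.

(iii) By Lemma \ref{lem:graph} and (B), for all but finitely many $\epsilon$ the map $\cF$ is Lipschitz on some interval $[\epsilon-r,\epsilon+r]$, say with modulus $\kappa_0$. If $\Delta\le r$, then \eqref{eq:chain} bounds the distance by $\mathbb H(\cF(\epsilon+\Delta),\cF(\epsilon-\Delta))\le2\kappa_0\Delta$. If $\Delta>r$, the distance is at most $D_Z\le D_Z\Delta/r$.

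(iv) Let $h=\max_k(\eta_k-\eta_{k-1})$. We may assume $s:=h/\theta<1$. Given $z\in\cL(\epsilon)$, put $z'=(1-s)z+s\bar z$. For a grid interval $[a,b]$ we have $b\le a+s\theta$, and hence
\begin{align*}
\Phi_{a,b}(z',\xi)&\le(b-z'^T\xi)_+-(a-Y)_+\\
&\le(1-s)\phi_a(z,\xi)+s\big[(a+\theta-\bar z^T\xi)_+-(a-Y)_+\big].
\end{align*}
Both terms have nonpositive expectation under every $P\in\cQ_\epsilon$. So $z'\in\cU(\epsilon)$, and $\|z'-z\|\le sD_Z$.

(v) Let $z$ minimize $f$ over $\cL(\epsilon)$, and choose $z'\in\cU(\epsilon)$ within $\delta$ of it. Then
\[
v^U_\Gamma(\epsilon)\le f(z')\le v^L_\Gamma(\epsilon)+L_f\delta\le v(\epsilon)+L_f\delta .
\]
The growth condition places $z'$, and every minimizer over $\cU(\epsilon)$, within $\sqrt{L_f\delta/\rho}$ of $\mathcal S$. The triangle inequality gives the bound for $z$.
\end{proof}

On both grids of Theorem \ref{thm:main}(ii), the bounds in (ii) and (iii) are $O(1/K)$. Part (iv) is the only one that uses a qualification, and this qualification can hold (Section \ref{sec:example}).

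\subsection{Convex reformulation}

The bilinear terms in \cite[Theorem 3]{MLC} come from restricting each piece of $(\eta-X)_+$ to the region where it is active. By \eqref{eq:Phi} this restriction is unnecessary. The standard treatment of a maximum of concave functions \cite{EK}, also used in \cite{PD}, then applies.

\begin{theorem}\label{thm:conic}
Let $\epsilon>0$ and $a\le b$. Then $\sup_{P\in\cQ_\epsilon}\E_P\Phi_{a,b}\le0$ if and only if there are $\lambda\ge0$, $s_i\in\mathbb R$, $\mu_i,\tilde\mu_i\in[0,1]$ and $\nu_i,\tilde\nu_i\in\mathbb R^l_+$ such that $\lambda\epsilon+\frac1N\sum_is_i\le0$ and, for $i=1,\dots,N$,
\begin{align*}
s_i&\ge(1-\mu_i)b+(\mu_iz_0-z)^T\widehat\xi_i+\nu_i^T(d-C\widehat\xi_i),&\|\mu_iz_0-z-C^T\nu_i\|_*&\le\lambda,\\
s_i&\ge\tilde\mu_i(z_0^T\widehat\xi_i-a)+\tilde\nu_i^T(d-C\widehat\xi_i),&\|\tilde\mu_iz_0-C^T\tilde\nu_i\|_*&\le\lambda .
\end{align*}
\end{theorem}
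\begin{proof}
By Lemma \ref{lem:dual} and \eqref{eq:Phi}, the constraint holds exactly when there are $\lambda\ge0$ and $s_i$ with $\lambda\epsilon+\frac1N\sum_is_i\le0$, such that $s_i$ bounds both $\ell^1_b-\lambda\|\xi-\widehat\xi_i\|$ and $\ell^2_a-\lambda\|\xi-\widehat\xi_i\|$ from above on $\Xi$. The supremum of the first function is
\[
\sup\{t-z^T\xi-\lambda\|\xi-\widehat\xi_i\|:\ t\le z_0^T\xi,\ t\le b,\ C\xi\le d\}.
\]
The objective is finite and concave, and the constraints are affine and feasible. Hence a finite supremum equals the minimum of the Lagrangian dual, which is attained \cite[Theorem 28.2]{Roc}. If the supremum is infinite, weak duality makes the dual infeasible.

Maximizing the Lagrangian over $t$ forces the multipliers to have the form $\mu_i$, $1-\mu_i$, $\nu_i$. Maximizing over $\xi$ gives a finite value exactly under the first norm constraint, and this value is attained at $\widehat\xi_i$. This is the first line. The second line is the same computation with $z=0$ and $b=a$, after subtracting $a$.
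\end{proof}

Thus $\cU(\epsilon)$ is described by $K$ such blocks, and $\cL(\epsilon)$ by $K+1$ blocks with $a=b$. The constraints are second-order conic for the Euclidean norm and linear for the $\ell_1$ and $\ell_\infty$ norms.

\begin{corollary}\label{cor:fptas}
Let the norm be $\ell_1$ or $\ell_\infty$, let $Z$ be a polytope, let $f$ be affine, and let all data be rational. Given $\epsilon,\Delta>0$, one can compute $z\in\cF(\epsilon)$ with $f(z)\le v(\epsilon+\Delta)$ in time polynomial in the input size and $\bar c/\Delta$.
\end{corollary}
\begin{proof}
Take $K=\max\{1,\lceil\bar c/\Delta\rceil\}$. The number $\bar c$ and the grid points \eqref{eq:gridprog} are values of linear programs of polynomial size. Minimizing $f$ over $\cU(\epsilon)$ is one more linear program. Apply Theorem \ref{thm:main}.
\end{proof}

\section{Limits of the approximations}\label{sec:limits}

In this section the norm is any $\ell_p$ norm.

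\subsection{Case study: an exceptional radius}\label{sec:example}

Let $\Xi=[0,2]\times\{1\}$, $N=1$, $\widehat\xi_1=(0,1)$, $z_0=(1,0)$ and $z_1=(0,\sqrt2)$. Let $Z$ consist of the points $z_t=(1-t)z_0+tz_1$ with $0\le t\le1$, and let $f(z_t)=-t$. The outcome of $z_1$ is the constant $\sqrt2$, while $\E_PY\le\epsilon$ on $\cQ_\epsilon$. By Jensen's inequality, $v(\epsilon)=-1$ for $\epsilon\le\sqrt2$. For $0\le\epsilon<\sqrt2$, Theorem \ref{thm:rate}(iv) applies with $\theta=\sqrt2-\epsilon$.

Now take $\epsilon=\sqrt2$. Every uniform grid has an interval with $a<\sqrt2<b$. For small $q>0$, the distribution $P=(1-q)\delta_{(a,1)}+q\delta_{(b,1)}$ lies in $\cQ_\epsilon$. Using $\ell^2_a$ at the first atom and $\ell^1_b$ at the second, we find $\E_P\Phi_{a,b}\ge qt(b-\sqrt2)$ at $z_t$. Hence $v^U_\Gamma(\epsilon)=0$ for every $K$. The exceptional radii in Theorem \ref{thm:rate}(iii) therefore cannot be removed.

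\subsection{Sharpness of the radius shift}

\begin{proposition}\label{prop:sharp}
For each integer $m\ge2$ there is an instance with $n=3$, $N=1$ and $\bar c=1$ in which every grid has $\Delta(\Gamma)\ge1/K$ and admits a radius $\epsilon>0$ with
\[
\cL\big(\epsilon+\Delta(\Gamma)-3/m\big)\not\subset\cF(\epsilon).
\]
\end{proposition}
\begin{proof}
Write $\xi=(y,x,1)$. Let $\Xi$ be the convex hull of $\widehat\xi_1=(0,4,1)$, the point $(1,4,1)$, and the points $(i/m,i^2/m^2,1)$ for $0\le i\le m$. Take $z_0=(1,0,0)$ and $Z=[-2m,2m]^3$. Then $c(t)=t$ on $\cR=[0,1]$. So $\Delta(\Gamma)=b-a\ge1/K$, where $[a,b]$ is a longest grid interval.

Choose an integer $j$ with $t=j/m\in(a,a+1/m]$, and define $z\in Z$ by
\[
X=y+m(x-2ty+t^2)-(t-a).
\]
Since $x\ge y^2$ on $\Xi$, we have $Y-X\le1/m$. If $x\ge3$, then $X\ge m-1/m\ge1$. At the vertex $(i/m,i^2/m^2,1)$ we have $X=a+(k+k^2)/m\ge a$, where $k=i-j$. Thus $X\ge a$ on $\Xi$, and $\phi_\eta\le0$ for $\eta\le a$.

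For $\eta\in[b,1]$ we claim that $\phi_\eta\le\|\xi-\widehat\xi_1\|-b+1/m$. If $x\ge3$, then $\phi_\eta=\min\{y,\eta\}-\eta\le y-b$, and $y\le\|\xi-\widehat\xi_1\|$. If $x<3$, then $\|\xi-\widehat\xi_1\|\ge1\ge b$ and $\phi_\eta\le(Y-X)_+\le1/m$. The claim follows, and so $z\in\cL(b-1/m)$.

Under $(1-q)\delta_{(t,4,1)}+q\delta_{(t,t^2,1)}$ we have $Y\equiv t$ and $\E\phi_t=q(t-a)>0$. The cost of this distribution tends to $t$ as $q\downarrow0$. Hence $z\notin\cF(\epsilon)$ for $\epsilon=a+2/m$. Finally, $\epsilon+\Delta(\Gamma)-3/m=b-1/m$.
\end{proof}

So among grids chosen independently of the radius, the guarantee $\bar c/K$ is optimal, including its constant.

\subsection{Computational hardness}

The next theorem shows that every efficient method needs a tolerance like the one in Corollary \ref{cor:fptas}. The first step of its proof adapts the encoding of binary choices by a single square, due to Pardalos and Vavasis \cite{PV} and Matsui \cite{Mat}.

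\begin{theorem}\label{thm:hard}
Consider rational instances in which $N=2$, $\diam(\Xi)\le22$, $Z$ is a segment, and $f$ is affine with range $[-1,0]$ on $Z$.

\emph{(i)} Deciding whether $z\in\cF(\epsilon)$ is coNP-hard.

\emph{(ii)} Given $\epsilon,\Delta>0$ in binary, it is NP-hard to find a number in $[v(\epsilon-\Delta)-\frac13,\ v(\epsilon+\Delta)+\frac13]$.

\emph{(iii)} Unless 3-SAT on $m$ variables can be solved in time $2^{o(m)}$, the task in \emph{(ii)} cannot be done in time $\mathrm{poly}(\text{input size})\cdot(1/\Delta)^{o(1)}$.
\end{theorem}
\begin{proof}
Take a formula on $m$ variables with three literals in each clause, and put $\gamma=16^{-m-1}$. We construct in polynomial time an instance such that, for all $\epsilon\in[1-\gamma/8,1]$,
\begin{equation}\label{eq:dichotomy}
\cF(\epsilon)=\{z_0\}\ \text{ if the formula is satisfiable},\qquad\cF(\epsilon)=Z\ \text{ otherwise}.
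\end{equation}

\emph{Step 1: encoding the formula.}
Let $\Pi$ be the set of vectors $u=((x_i)_{i\le m},(w_{ij})_{i<j})$ with entries in $[0,1]$ such that $w_{ij}\ge x_i+x_j-1$ and the literals of each clause sum to at least $1$. Here a literal has the value $x_i$ or $1-x_i$. The vector with all entries $\frac12$ belongs to $\Pi$. Define linear forms
\[
s=\sum_i4^{-i}x_i,\qquad q=\sum_i16^{-i}x_i+2\sum_{i<j}4^{-i-j}w_{ij}.
\]
On $\Pi$ we have $0\le s\le\frac13$ and $0\le q\le\frac19$. A satisfying assignment, with $w_{ij}=x_ix_j$, gives a point where $q=s^2$. At any point of $\Pi$,
\[
x_ix_j-w_{ij}\le\min\{x_ix_j,(1-x_i)(1-x_j)\}\le x_i(1-x_i),
\]
as one sees by comparing $x_j$ with $1-x_i$. Therefore
\[
q-s^2=\sum_i16^{-i}x_i(1-x_i)-2\sum_{i<j}4^{-i-j}(x_ix_j-w_{ij})\ge\frac13\sum_i16^{-i}x_i(1-x_i).
\]
If no $x_i$ lies in $[\frac13,\frac23]$, rounding $x$ satisfies every clause. For an unsatisfiable formula it follows that $q-s^2\ge\frac2{27}16^{-m}\ge\gamma$ on $\Pi$.

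\emph{Step 2: the instance.}
Let
\[
\Theta=\Big\{(\alpha,u):\ \alpha=(\alpha_0,\dots,\alpha_3)\ge0,\ \sum_j\alpha_j=1,\ u\in\alpha_0\Pi\Big\}\subset[0,1]^{n-1}.
\]
The condition $u\in\alpha_0\Pi$ is expressed by multiplying the constants in the inequalities of $\Pi$ by $\alpha_0$. The polytope $\Theta$ is the convex hull of a copy of $\Pi$, where $\alpha_0=1$, and three points $e_1,e_2,e_3$, where $\alpha_j=1$. Define linear forms $r,Y,X$ in $(\alpha,u)$ by the following values.
\begin{center}
\begin{tabular}{ccccc}
\toprule
&$e_1$&$e_2$&$e_3$&$u\in\Pi$\\
\midrule
$r$&$21$&$0$&$1$&$4-3s+q-\gamma$\\
$Y$&$-3$&$0$&$1$&$s$\\
$X$&$-2$&$1$&$2$&$2s-2$\\
\bottomrule
\end{tabular}
\end{center}
On $\Pi$ we have $2\le r\le5$. An affine inequality holds on $\Theta$ once it holds in these four columns.

Let $\Xi\subset\mathbb R^n$ be the image of $\Theta$ under the injective map $(\alpha,u)\mapsto\big(r,\frac\gamma{8n}(\alpha,u)\big)$, and identify $\Theta$ with $\Xi$. Then
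\begin{equation}\label{eq:metric}
|r(\xi)-r(\xi')|\le\|\xi-\xi'\|\le|r(\xi)-r(\xi')|+\gamma/8,
\end{equation}
so $\diam(\Xi)\le22$. The observations are $e_1$ and $e_2$. Choose $z_0,z_1$ with $z_0^T\xi=Y$ and $z_1^T\xi=X$; they are obtained by rescaling the coefficients of these forms. Let $Z=\{z_t=(1-t)z_0+tz_1:0\le t\le1\}$ and $f(z_t)=-t$. Here $\cR=[-3,1]$.

\emph{Step 3: unsatisfiable formulas.}
We show $z_1\in\cF(1)$. Since $X\ge-2$, we have $\phi_\eta\le0$ for $\eta\le-2$. Let $\eta\in[-2,1]$ and $\lambda=1/(2-\eta)\in[\frac14,1]$. We claim that on $\Xi$
\begin{equation}\label{eq:cert}
\phi_\eta\le-1+\lambda(21-r)\qquad\text{and}\qquad\phi_\eta\le\lambda(r-\eta).
\end{equation}
For the first inequality, $\min\{X,\eta\}\ge-2$ gives $\phi_\eta\le Y+2$. The table shows that $Y+2\le-1+(21-r)/4$ and $r\le21$.

For the second, use $\min\{Y,\eta\}\le\lambda Y+(1-\lambda)\eta$. The table gives $Y\le r$, so $\ell^2_\eta\le\lambda(Y-\eta)\le\lambda(r-\eta)$. The same bound for $\ell^1_\eta$ follows from the affine inequality
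\[
\eta-X\le\lambda(r-Y),
\]
which we check column by column. At $e_1$ its left side is at most $3$ and its right side is at least $6$. At $e_2$ and $e_3$ its left side is nonpositive and its right side is zero. On $\Pi$, put $\sigma=2-s$. Step 1 gives $r-Y=4-4s+q-\gamma\ge\sigma^2$, while $\eta-X=2\sigma-1/\lambda\le\lambda\sigma^2$. This proves \eqref{eq:cert}.

Let $P=\frac12(P_1+P_2)\in\cQ_1$. Integrate the first inequality of \eqref{eq:cert} against $P_1$ and the second against $P_2$. By \eqref{eq:metric}, $21-r\le\|\xi-e_1\|$ and $r\le\|\xi-e_2\|$. Hence
\[
\E_P\phi_\eta\le\tfrac12(-1-\lambda\eta)+\lambda=0 .
\]
The set $\cF(1)$ is convex and contains $z_0$ and $z_1$, so it equals $Z$.

\emph{Step 4: satisfiable formulas.}
Choose $u\in\Pi$ with $q=s^2$, and put $\sigma=2-s\in[\frac53,2]$. Then $r(u)=s+\sigma^2-\gamma$. The point $\zeta=(1-s)e_2+se_3$ has $r=Y=s$. Consider
\[
P=\tfrac12\delta_{e_1}+\tfrac\beta2\delta_u+\tfrac{1-\beta}2\delta_\zeta .
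\]
By \eqref{eq:metric}, its cost is at most $\frac12[s+\beta(\sigma^2-\gamma)+\gamma/8]$. At $\beta=1/\sigma$ this is at most $1-3\gamma/16$. We can therefore fix $\beta\in(1/\sigma,1)$ with $P\in\cQ_{1-\gamma/8}$.

Take the decision $z_t$ and the threshold $\eta=s$. Then $\ell^1_\eta(e_1)=-t$, $\ell^1_\eta(u)=t\sigma$ and $\ell^2_\eta(\zeta)=0$. So $\E_P\phi_\eta\ge\frac t2(\beta\sigma-1)>0$ for every $t>0$. This completes the proof of \eqref{eq:dichotomy}.

Assertion (i) follows by testing $z_1\in\cF(1)$. For (ii) and (iii), take $\Delta=\gamma/16=2^{-4m-8}$ and $\epsilon=1-\Delta$. Both values $v(\epsilon\pm\Delta)$ equal $0$ if the formula is satisfiable, and both equal $-1$ otherwise. Any number in the stated interval thus decides satisfiability.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Discretizing the thresholds of a Wasserstein robust SSD constraint has no more effect than changing the radius by $\bar c/K$. This holds on every instance. It gives convex lower and upper approximations that converge at rate $O(1/K)$ for all but finitely many radii, with no constraint qualification. Exceptional radii do occur, the shift is sharp, and the problem without a radius tolerance is NP-hard.

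Two questions remain open. We have no explicit bound on the number of exceptional radii or on $\kappa(\epsilon)$ in Theorem \ref{thm:rate}(iii), although the bounds on optimal values in part (ii) are explicit. Also, Theorem \ref{thm:hard} indicates that some power of $1/\Delta$ is necessary, but it does not identify the best power for methods that go beyond a grid of thresholds.

\end{document}
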